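\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\scal}[1]{\langle#1\rangle}
\DeclareMathOperator{\Law}{law}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{SPDEs for Path Sampling with General Drift\\ and Nonlinear Observations}
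\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Langevin SPDE for a diffusion with additive noise, conditioned on its
end-points and on a nonlinear noisy observation. The drift need not be a gradient, so
the SPDE contains products with no classical meaning. Under a Lyapunov condition on the
drift, and a moment condition when the starting point is random, we prove that the SPDE
has unique global solutions whose laws converge in total variation to the conditioned
law. This extends the Gaussian theory of Hairer, Stuart, Voss and Wiberg and establishes,
under these conditions, a conjecture of Hairer, Stuart and Voss. The unconditional
statement is false: the SPDE can explode almost surely although the diffusion does not.
The exponent in our moment condition is sharp.
\end{abstract}

\section{Introduction}

The Langevin method turns a sampling problem into a dynamical one. If $e^{-I}$ is a smooth
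probability density on $\R^d$, then the solution of
\[
  dx=-\nabla I(x)\,dt+\sqrt2\,dw
\]
never explodes, and its law converges to this density from every starting point. No growth
condition on $I$ is needed. We ask how much of this remains true when the object to be
sampled is the path of a conditioned stochastic differential equation (SDE).

The Gaussian case was settled by Hairer, Stuart, Voss and Wiberg \cite{HSVW05}. They found
ergodic linear SPDEs which sample free paths and bridges of linear SDEs and, in their
Theorem~4.1, the Kalman-Bucy smoother. The sequel \cite{HSV07} allows drifts of the form
``linear plus gradient'' and linear observations; see also \cite{RV05} for bridges. General
drifts and nonlinear observations are the subject of a conjecture in
\cite[section~9]{HSV07}. Non-gradient forces of sublinear growth are treated in \cite{HSV11}
for a second order SDE, whose paths are smoother. The closest result for the present
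problem is due to Hairer \cite{Hai11}. He used rough paths to solve the relevant SPDE on the
circle and proved global existence and reversibility under boundedness assumptions on the
coefficients. That work, and the extensions of its solution theory in \cite{HW13,LG25}, do
not treat the boundary conditions or the observation term which express the conditioning.

We consider a signal $X$ in $\R^d$ and an observation $Y$ in $\R^{d'}$ given by
\begin{equation}\label{e:SDE}
  dX=f(X)\,du+B\,dW_x,\qquad dY=g(X)\,du+dW_y,\qquad Y(0)=0,\qquad u\in[0,1].
\end{equation}
Here $f,g$ are smooth, $B$ is invertible and $W_x,W_y$ are independent standard Brownian
motions. (An invertible matrix in front of $W_y$ can be absorbed into $g$ and $Y$.) The left
end $X(0)$ is either fixed at $x^-$, or is independent of the noise with a smooth positive
density $\zeta$. The right end is either free, or conditioned to equal $x^+$. We wish to
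sample $X$ given $Y$; the choice $g=0$ gives free paths and bridges. With
\[
  \Gamma=(BB^*)^{-1},\qquad U=\tfrac12 f\cdot\Gamma f+\tfrac12\Div f+\tfrac12|g|^2,
\]
the formal Langevin equation for this problem is
\begin{subequations}\label{e:SPDE}
\begin{equation}\label{e:SPDEa}
  \partial_tx=\Gamma\partial_u^2x+\bigl(Df(x)^*\Gamma-\Gamma Df(x)\bigr)\partial_ux
  -\nabla U(x)+Dg(x)^*\frac{dY}{du}+\sqrt2\,\partial_tw,
\end{equation}
where $\partial_tw$ is space-time white noise. According to the type of each end, the
boundary conditions are
\begin{align}
  x&=x^-\quad\text{or}\quad \partial_ux=f(x)-BB^*\nabla\log\zeta(x) &&\text{at }u=0,\\
  x&=x^+\quad\text{or}\quad \partial_ux=f(x) &&\text{at }u=1.
\end{align}
\end{subequations}
For linear $f,g$ and Gaussian $\zeta$ these are the SPDEs of \cite{HSVW05}. In general $x$
and $Y$ have only Brownian regularity in $u$, so the products involving $\partial_ux$ and
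$dY/du$ are not classically defined. We prove the following.

\begin{itemize}
\item Suppose that $x\cdot f(x)\le K_0(1+|x|^2)$, or more generally that $f$ has a Lyapunov
function. If $X(0)$ is random, suppose also a moment condition on $f$ of some order $p>1$.
Then for almost every $Y$ the SPDE is globally well-posed, and from every continuous initial
condition it converges in total variation to the conditioned law (Theorem~\ref{T:main}).
Nothing is assumed about the growth of $g$ or of the derivatives of $f$.

\item For arbitrary smooth coefficients there are only two possibilities. Either this
conclusion holds, or every solution explodes almost surely (Theorem~\ref{T:dichotomy}).

\item The second possibility occurs, so the finite dimensional statement above has no
unconditional analogue. For $f(x)=-xe^{cx^2}$ and $X(0)\sim\CN(0,1)$ the SPDE is ergodic if
$c<1/2$ and explosive if $c>1/2$ (Theorem~\ref{T:ex1}). It can also explode for a
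non-explosive signal with one or both ends fixed (Theorem~\ref{T:ex2}).

\item If the model is linear and Gaussian outside a compact set, then all initial conditions
in $L^2$ are allowed and the convergence is exponential, as in \cite{HSVW05}
(Theorem~\ref{T:exp}).
\end{itemize}

In section~\ref{S:target} we define the nonlinearity. As in \cite{Hai11} we subtract the
solution of the linear equation. In place of rough paths we then use a single averaged field,
in the spirit of \cite{CG16}, which reduces \eqref{e:SPDE} to a classical parabolic equation.
Section~\ref{S:solutions} constructs solutions and proves reversibility, and
section~\ref{S:conv} treats their long-time behaviour. Section~\ref{S:main} proves the main
theorem by means of the martingale method of \cite{LZ88,Tak89}. Section~\ref{S:explosion}
contains the counterexamples, and section~\ref{S:conc} says what remains open.

Following \cite{HSVW05}, $u$ denotes the time of the SDE and $t$ the time of the sampler. A
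prime means $\partial_u$. The constants $c,C>0$ may change from line to line, and
$\|\pi-\pi'\|_\TV=\sup_A|\pi(A)-\pi'(A)|$.

\section{Conditioned Diffusions}\label{S:target}

In this section we write the target as a density with respect to a Gaussian measure, and we
define the nonlinearity as the logarithmic derivative of this density. The four combinations
of end-point conditions are treated together. Unless stated otherwise, $Y$ is a fixed
H\"older continuous path with $Y(0)=0$.

\subsection{The Gaussian Reference Measure}

Let $E$ be the affine space of continuous paths $[0,1]\to\R^d$ which take the prescribed
value at each fixed end, equipped with the supremum distance. Let $\CH=L^2([0,1],\R^d)$,
with norm $\|\cdot\|$. Let $\CH^1$ consist of those $h\in H^1$ which vanish at each fixed
end, with
\[
  \|h\|_1^2=\int_0^1h'\cdot\Gamma h'\,du+h(0)\cdot\Gamma h(0).
\]
We write $\CH^{-1}$ for its dual, $-\CL$ for the self-adjoint operator on $\CH$ defined by
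this form, and $S_t=e^{t\CL}$.

Let $\zeta_0$ be the density of $\CN(0,BB^*)$. Let $\mu_0$ be the law of $X_0+BW$, where
$X_0=x^-$ or $X_0\sim\zeta_0$, conditioned on ending at $x^+$ if the right end is fixed. Its
Cameron-Martin space is $\CH^1$. Hence $\mu_0=\CN(m,(-\CL)^{-1})$ for an affine path $m$, and
$\mu_0$ has full support in $E$. In an eigenbasis of $\Gamma$ the operator $\CL$ splits into
scalar second derivatives with Dirichlet, Neumann or Robin conditions, so $S_t$ is a bounded,
strongly continuous semigroup on $E_0=E-m$. For a cylindrical Wiener process $w$ on $\CH$ and
$x_0\in E$, the process
\begin{equation}\label{e:lin}
  x^\lin_t=m+S_t(x_0-m)+\sqrt2\int_0^tS_{t-s}\,dw_s
\end{equation}
is continuous in $E$ and has $\mu_0$ as its invariant measure
\cite[Lemma~2.2]{HSVW05}, \cite[Lemma~2.1]{HSV07}. We write $\psi_t$ for the stationary
version of \eqref{e:lin}, started from an auxiliary variable $\psi_0\sim\mu_0$ which is
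independent of $(x_0,w)$. Finally, let
\[
  \CV_T=C([0,T],E_0)\cap L^2([0,T],\CH^1),
\]
equipped with the sum of the two norms.

\begin{lemma}\label{L:Duhamel}
For $T\le1$, the function $v_t=S_tv_0+\int_0^tS_{t-s}(\alpha_s+\beta_s)\,ds$ satisfies
\[
  \|v\|_{\CV_T}\le C\bigl(\|v_0\|_\infty+\|\alpha\|_{L^6([0,T],\CH^{-1})}
  +\|\beta\|_{L^{3/2}([0,T],\CH)}\bigr).
\]
\end{lemma}

\begin{proof}
The spectral theorem and the inequality
\begin{equation}\label{e:Agmon}
  \|h\|_\infty\le C\|h\|^{1/2}\|h\|_1^{1/2}
\end{equation}
give $\|S_t\|_{\CH\to E_0}\le Ct^{-1/4}$ and $\|S_t\|_{\CH^{-1}\to E_0}\le Ct^{-3/4}$. The
bound in $C([0,T],E_0)$ follows from H\"older's inequality. By the spectral theorem again,
the norm of $v$ in $L^2(\CH^1)$ is at most
$\|v_0\|+\|\alpha\|_{L^2(\CH^{-1})}+\|\beta\|_{L^1(\CH)}$.
\end{proof}

\subsection{The Nonlinearity}

For $x\in H^1$, $u\in[0,1]$ and $z\in\R^d$ define
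\begin{equation}\label{e:Xi}
  \Xi_x(u,z)=\int_0^u\Gamma f(x+z)\cdot dx+\int_0^ug(x+z)\cdot dY-\int_0^uU(x+z)\,dr,
\end{equation}
using Riemann-Stieltjes integrals. Let $\pi_n$ denote piecewise linear interpolation on the
grid $2^{-n}\mathbb Z$. We call a continuous path $x$ \emph{good} if $\Xi_{\pi_nx}$ and all
its $z$-derivatives converge locally uniformly in $(u,z)$. We denote the limit by $\Xi_x$ and
put
\[
  a_x(u,z)=\Gamma f(x(u)+z)-\nabla\Xi_x(u,z).
\]
Derivatives of $\Xi_x$ and $a_x$ always refer to $z$.

\begin{lemma}\label{L:shift}
If $x$ is good and $v\in H^1$, then $x+v$ is good and
\begin{equation}\label{e:shift}
  \Xi_{x+v}(u,z)=\Xi_x\bigl(u,z+v(u)\bigr)+\int_0^ua_x\bigl(r,z+v(r)\bigr)\cdot v'(r)\,dr.
\end{equation}
\end{lemma}

\begin{proof}
If $x\in H^1$ and $Y$ is smooth, both sides vanish at $u=0$ and have the same $u$-derivative.
Integration by parts shows that both sides are continuous in $Y$ for the supremum norm, so
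the identity holds for continuous $Y$. Now apply it to $\pi_nx$ and $\pi_nv$, and use that
$\pi_nv\to v$ in $H^1$.
\end{proof}

Put $\varphi=-\log(\zeta/\zeta_0)$ if the left end is random and $\varphi=0$ otherwise. For
good $x\in E$ define
\[
  \Phi(x)=\varphi(x(0))-\Xi_x(1,0).
\]
By \eqref{e:shift}, $\Phi(x+\cdot)$ is continuously differentiable on $\CH^1$. We define the
nonlinearity $N(x)\in\CH^{-1}$ to be the derivative of $-\Phi(x+\cdot)$ at $0$.
Differentiating \eqref{e:shift} gives, for good $\psi\in E$ and $v,h\in\CH^1$,
\begin{equation}\label{e:N}
\begin{split}
  N(\psi+v)&=\alpha_\psi(v)+\beta_\psi(v),\qquad\qquad
  \beta_\psi(v)=Da_\psi(\cdot,v)^*\,v'\in\CH,\\
  \scal{\alpha_\psi(v),h}&=\int_0^1a_\psi(u,v)\cdot h'\,du+\nabla\Xi_\psi(1,v(1))\cdot h(1)
  -\nabla\varphi\bigl(\psi(0)+v(0)\bigr)\cdot h(0).
\end{split}
\end{equation}

\begin{remark}
If $x$ and $Y$ are smooth, integration by parts gives
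\[
  N(x)=(Df^*\Gamma-\Gamma Df)x'-\nabla U+Dg^*Y'+\Gamma f\,\delta_1-(\Gamma f+\nabla\varphi)\,\delta_0 .
\]
Thus $\partial_tx=\CL(x-m)+N(x)+\sqrt2\,\partial_tw$ is the weak form of \eqref{e:SPDE},
boundary conditions included. By \eqref{e:N} we have $N(x)=\lim_nN(\pi_nx)$ for every good
$x$. The singular products are therefore understood in the Stratonovich sense in $u$, as in
\cite{Hai11}.
\end{remark}

We call the data $(f,g,\zeta)$ \emph{tame} if, outside a compact set, $f$ and $g$ agree with
affine maps and $\zeta$ agrees with a positive multiple of a Gaussian density. We do not
insist here that $\zeta$ be normalised. A \emph{truncation} of arbitrary data is
\begin{equation}\label{e:trunc}
  \bar f=\chi f,\qquad\bar g=\chi g,\qquad\bar\zeta=\chi\zeta+\eps(1-\chi)\zeta_0,
\end{equation}
where $\chi\colon\R^d\to[0,1]$ is smooth with compact support and $\eps\in(0,1]$.
Truncations are tame, and a bar marks objects built from them. We have $\bar\Phi=\Phi$ and
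$\bar N=N$ at paths which are good for both sets of data and stay in the interior of
$\{\chi=1\}$. Only countably many truncations are used in any argument.

\begin{lemma}\label{L:field}
\begin{itemize}
\item[a.] For any smooth data, $\mu_0$-almost every path is good. The field $\Xi$ is given by
\eqref{e:Xi}, with the first integral taken in the Stratonovich sense and the second defined
by integration by parts.
\item[b.] For tame data there are $c>0$ and $K=K(\psi)\ge1$, with all moments under $\mu_0$,
such that for $\mu_0$-almost every $\psi$ and all $v,\hat v\in\CH^1$
\begin{gather*}
  \|\alpha_\psi(v)\|_{-1}\le K(1+\|v\|_\infty),\qquad
  \|\alpha_\psi(v)-\alpha_\psi(\hat v)\|_{-1}\le K\|v-\hat v\|_\infty,\\
  \|\beta_\psi(v)\|\le K\|v\|_1,\qquad
  \|\beta_\psi(v)-\beta_\psi(\hat v)\|\le K\bigl(\|v-\hat v\|_1+\|v\|_1\|v-\hat v\|_\infty\bigr),\\
  \scal{N(\psi+v),v}-\|v\|_1^2\le K-c\|v\|_1^2 .
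\end{gather*}
\item[c.] For a truncation, $e^{-\bar\Phi}\in L^q(\mu_0)$ for every $q<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that the right end is free and that $f,g,U$ vanish outside the ball of radius
$R_0$. We do not use the relation between these three functions. Integrate the $dY$-integral
by parts, as in robust filtering \cite{Cla78}. Each $z$-derivative of $\Xi_{\pi_n\psi}$ then
consists of terms which converge uniformly for every continuous $\psi$, and of finitely many
integrals
\[
  J_n(u,z)=\int_0^uy(r)F(\pi_n\psi+z)\,d\pi_n\psi^j ,
\]
where $F\in C_c^\infty$ and $y$ is $1$ or a component of $Y$. Let $\Delta_i$ be the increment
of $\psi$ over the $i$th grid interval and $\psi_i$ its value at the left end. By Taylor's
formula this interval contributes
\[
  y_iF(\psi_i+z)\Delta_i^j+\tfrac12\tilde y_i\bigl(\nabla F(\psi_i+z)\cdot\Delta_i\bigr)\Delta_i^j+O(|\Delta_i|^3),
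\]
where $y_i,\tilde y_i$ are deterministic averages of $y$ over the interval. The first terms
add up to the It\^o integral of a step function. In the second terms we may replace
$\Delta_i\Delta_i^j$ by its mean, at the cost of a martingale of size $2^{-n/2}$. An
incomplete interval contributes $O(\max_i|\Delta_i|)$. Let $\eta\le1/4$ be a H\"older
exponent of $Y$. The Burkholder-Davis-Gundy inequality now gives, for every $q\ge2$,
\begin{gather*}
  \sup_z\E\sup_u|J_n-J|^q\le C2^{-n\eta q},\\
  J(u,z)=\int_0^uyF(\psi+z)\,d\psi^j+\frac12\int_0^uy\,(BB^*\nabla F)_j(\psi+z)\,dr .
\end{gather*}
The same holds with $F$ replaced by its derivatives. Sobolev's inequality in $z$, with $q>d$,
yields $\E\sup_{u,|z|\le R}|J_{n+1}-J_n|^q\le C_R2^{-n\eta q}$. Hence almost every path is
good.

Let $K_k(\psi)=\sum_{j\le k}\sup_{u,z}|D^j\Xi_\psi|$. The field vanishes for
$|z|>\|\psi\|_\infty+R_0$, and $\sup_u|D^j\Xi_\psi(u,z)|$ has moments bounded uniformly in
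$z$. By the Sobolev and Cauchy-Schwarz inequalities,
\[
  \E K_k^q\le C\int_{\R^d}\P\bigl(\|\psi\|_\infty\ge|z|-R_0\bigr)^{1/2}\,dz<\infty .
\]

If the right end is fixed, a sample of $\mu_0$ is a free path plus an affine function $v$
with Gaussian coefficients. By Lemma~\ref{L:shift} it is good, and
$K_k(\psi+v)\le C(1+K_{k+1}(\psi))(1+\|v'\|)$ has all moments. On $[0,s]$ with $s<1$ its law
is absolutely continuous with respect to the free law, which identifies $\Xi$ with the
stochastic integral for $u<1$. The bridge is a semimartingale on $[0,1]$ with drift
$(x^+-\psi)/(1-u)$, so the identification extends to $u=1$ by continuity. Part~a follows for
general data by truncation.

For part~c, note that $\bar\Phi$ is a bounded function plus the It\^o integral of a bounded
adapted process against $\psi$. The martingale part has bounded bracket. In the bridge case
the drift part is bounded by a multiple of $\int_0^1|x^+-\psi|(1-u)^{-1}du$, which has
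Gaussian tails by Fernique's theorem.

For part~b, split $(f,g,U,\varphi)$ into a compactly supported part and the part which comes
from the linear model. Let $A_1,A_2$ be the matrices of the affine maps and $\Lambda$ the
covariance of the Gaussian. The objects $\Xi,a,N$ split accordingly, and we use the
superscripts $\mathrm c$ and $\mathrm{aff}$. We have
\[
  \nabla\Xi^{\rm aff}_\psi(u,z)=A_1^*\Gamma\bigl(\psi(u)-\psi(0)\bigr)+A_2^*Y(u)
  -\int_0^u\nabla U^{\rm aff}(\psi+z)\,dr .
\]
Together with the moments of $K_3$, this shows that $a_\psi$, $\nabla\Xi_\psi$ and
$\nabla\varphi(\psi(0)+\cdot)$ are bounded by $K(1+|z|)$, and that their first two
derivatives are bounded by $K$. The first four estimates now follow from \eqref{e:N}.

The coefficients in \eqref{e:N} for $N^{\rm c}$ vanish wherever $|v|>\|\psi\|_\infty+R_0$.
After enlarging $K$ we therefore have $|\scal{N^{\rm c}(\psi+v),v}|\le K(1+\|v\|_1)$. Also
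$\|N^{\rm aff}(\psi)\|_{-1}\le K$, and
\begin{multline*}
  \|v\|_1^2-\scal{N^{\rm aff}(\psi+v)-N^{\rm aff}(\psi),v}\\
  =\int_0^1\bigl(|B^{-1}(v'-A_1v)|^2+|A_2v|^2\bigr)du+v(0)\cdot\Lambda^{-1}v(0),
\end{multline*}
as one checks for $\pi_n\psi$ and then in the limit. (The last term is absent if the left end
is fixed.) By Gronwall's lemma the right-hand side is at least $2c\|v\|_1^2$ for some $c>0$.
Young's inequality gives the last estimate.
\end{proof}

\subsection{The Target Distribution}

Define $\nu=e^{-\Phi}\mu_0$, and let $Q$ be the same measure with $g$ replaced by $0$. By
Lemma~\ref{L:field}a and the It\^o-Stratonovich formula,
\[
  \frac{dQ}{d\mu_0}(x)=\exp\Bigl(-\varphi(x(0))+\int_0^1\Gamma f(x)\cdot dx-\frac12\int_0^1f\cdot\Gamma f(x)\,du\Bigr)
\]
with an It\^o integral. By Girsanov's theorem, if the right end is free then $Q$ is the law of
$X$, restricted to the event that $X$ does not explode. If the right end is fixed, then $Q$ is
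a multiple of the corresponding bridge law. Let $\CF_s$ be generated by the path up to time
$s$, and let $\E_Y$ denote expectation over $Y$ under Wiener measure.

\begin{lemma}\label{L:target}
\begin{itemize}
\item[a.] Let the right end be fixed, and let $\bar Q^{\rm free}$ be the measure $\bar Q$ of
the corresponding problem with free right end. Then
$\bar Q\le C(1-s)^{-d/2}\bar Q^{\rm free}$ on $\CF_s$ for $s<1$, uniformly over truncations
with $\chi=1$ on the unit ball around $x^+$.
\item[b.] For all smooth data and end-point conditions, $\E_Y\nu=Q$ and $Q(E)<\infty$. For
almost every $Y$ the measure $\nu$ is finite, and $\mu=\nu/\nu(E)$ is the conditional law of
the signal.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar p_r(y,x^+)$ be the transition density of the truncated signal. It equals the
Gaussian kernel times the expectation of the Girsanov weight under the Brownian bridge. Indeed
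this holds for almost every $x^+$ by disintegration, and both sides are continuous in $x^+$ by
Lemma~\ref{L:shift} and the proof of Lemma~\ref{L:field}c, whose bounds are locally uniform in
$x^+$. The Markov property of the Brownian bridge then gives
$\bar Q=c\,\bar p_{1-s}(x(s),x^+)\,\bar Q^{\rm free}$ on $\CF_s$, where $c$ depends only on
$\mu_0$.

The function $\bar p_\cdot(y,\cdot)$ is a non-negative solution of the forward equation. The
interior mean value inequality for parabolic equations \cite{Lie96} gives, for $r\le1$,
\[
  \bar p_r(y,x^+)\le Cr^{-1-d/2}\int_{r/2}^r\int_{|z-x^+|<\sqrt r}\bar p_s(y,z)\,dz\,ds\le Cr^{-d/2},
\]
where $C$ depends only on the coefficients in the unit ball around $x^+$. This proves part~a.

Since $\bar Q^{\rm free}$ has mass at most $2$, removing the truncation shows that $Q$ is
finite. For fixed continuous $x$, the integrals $\int g(\pi_nx)\cdot dY$ converge in mean
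square to the Wiener integral $\int g(x)\cdot dY$. Thus, for almost every pair $(x,Y)$,
$d\nu/dQ$ is the likelihood $\exp(\int g(x)\cdot dY-\frac12\int|g(x)|^2du)$. The likelihood
has mean one under $\E_Y$, and part~b follows from Bayes' formula.
\end{proof}

The likelihood is positive, so the law of the observation is equivalent to Wiener measure.
The phrase ``almost every $Y$'' may refer to either.

\section{Solutions of the SPDE}\label{S:solutions}

In this section we solve \eqref{e:SPDE} for tame data, identify the solution with a reversible
diffusion, and then pass to general data by localisation.

\begin{definition}\label{D:sol}
A continuous adapted $E$-valued process $(x_t)_{t<\tau}$ is a \emph{solution} of
\eqref{e:SPDE} if, almost surely, $x-x^\lin\in L^2([0,T],\CH^1)$ for every $T<\tau$ and
\[
  x_t=x^\lin_t+\int_0^tS_{t-s}N(x_s)\,ds\qquad\forall t<\tau .
\]
If $x_0$ lies only in $\CH$, we require continuity in $E$ for $t>0$ and in $\CH$ at $t=0$.
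\end{definition}

We have $x^\lin_t-\psi_t=S_t(x_0-\psi_0)$, and $\psi_t$ is good for almost every $t$. Hence so
is $x_t$, and the definition says that $v=x-\psi$ is a mild solution in $L^2(\CH^1)$ of
\begin{equation}\label{e:v}
  \partial_tv=\CL v+\alpha_{\psi_t}(v)+\beta_{\psi_t}(v).
\end{equation}
For tame data write $K_t=K(\psi_t)$. By stationarity, almost surely $K\in L^q([0,T])$ for all
$q,T<\infty$. Put $k_T=\|K\|_{L^6([0,T])}$.

\begin{lemma}\label{L:exist}
For tame data and $x_0\in\CH$ there is a unique global solution. If $x_0\in E$, $T\le1$ and
$k_T\le c$, then
\begin{equation}\label{e:short}
  \|v-S_\cdot v_0\|_{\CV_T}\le Ck_T(1+\|v_0\|_\infty).
\end{equation}
Furthermore, any two solutions $v,\hat v$ of \eqref{e:v} satisfy
\begin{align}
  \frac d{dt}\|v\|^2+2c\|v\|_1^2&\le2K_t,\label{e:energy}\\
  \frac d{dt}\|v-\hat v\|^2+\|v-\hat v\|_1^2&\le\kappa_t\|v-\hat v\|^2,
  \qquad\kappa_t=C\bigl(K_t^4+\|v_t\|_1^2\bigr).\label{e:diff}
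\end{align}
\end{lemma}

\begin{proof}
Let $x_0\in E$ and let $\CM v$ be the right-hand side of the mild form of \eqref{e:v}. By
Lemmas \ref{L:Duhamel} and~\ref{L:field}b, and since $\frac16+\frac12=\frac23$,
\begin{align*}
  \|\CM v-S_\cdot v_0\|_{\CV_T}&\le Ck_T(1+\|v\|_{\CV_T}),\\
  \|\CM v-\CM\hat v\|_{\CV_T}&\le Ck_T(1+\|v\|_{\CV_T})\|v-\hat v\|_{\CV_T}.
\end{align*}
Picard iteration gives an adapted local solution. The first bound gives \eqref{e:short} as
soon as $Ck_T\le1/2$. This condition does not involve $v_0$, so the solution is global.

Now let $v$ be any solution in $C(\CH)\cap L^2(\CH^1)$. By \eqref{e:Agmon} we have
$\|v\|_\infty\in L^4$ in time, so $\partial_tv\in L^2(\CH^{-1})+L^1(\CH)$ and the usual energy
identities hold. The last estimate of Lemma~\ref{L:field}b gives \eqref{e:energy}. For
$\delta=v-\hat v$ we get
\begin{align*}
  \frac12\frac d{dt}\|\delta\|^2+\|\delta\|_1^2
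  &\le K\bigl(\|\delta\|_\infty\|\delta\|_1+\|\delta\|_1\|\delta\|+\|v\|_1\|\delta\|_\infty\|\delta\|\bigr)\\
  &\le\tfrac12\|\delta\|_1^2+C\bigl(K^4+(K\|v\|_1)^{4/3}\bigr)\|\delta\|^2
\end{align*}
from \eqref{e:Agmon} and Young's inequality. This gives \eqref{e:diff} and uniqueness.

Finally, approximate $x_0\in\CH$ by elements of $E$. By \eqref{e:energy} and \eqref{e:diff} the
corresponding $v$ converge in $C(\CH)\cap L^2(\CH^1)$, and hence in $L^4(E_0)$. By
Lemma~\ref{L:field}b the limit solves \eqref{e:v}. It lies in $E_0$ at almost every time, so by
uniqueness it is continuous in $E_0$ for $t>0$.
\end{proof}

Definition~\ref{D:sol} does not mention $\psi_0$. By uniqueness, the solution is therefore a
function of $(x_0,w)$ alone, and it is a Markov process. We write $P_t$ for its transition
kernel. The next lemma uses coupling by change of measure, as in \cite{ATW06}.

\begin{lemma}\label{L:coupling}
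For tame data, $x_0,y_0\in E$, $T,\eta>0$ and every Borel set $A$,
\[
  P_T(x_0,A)-P_T(y_0,A)\le\P\Bigl(\|x_0-y_0\|^2e^{\int_0^T\kappa_t\,dt}\ge\eta T\Bigr)
  +\sqrt{(e^{\eta/2}-1)P_T(y_0,A)},
\]
where $\kappa$ is computed along the solution started at $x_0$.
\end{lemma}

\begin{proof}
Let $\hat v$ start at $y_0-\psi_0$ and solve \eqref{e:v} on $[0,T)$ with the additional forcing
$h_t=(v_t-\hat v_t)/(T-t)$. We switch the forcing off when $\int_0^t\|h_s\|^2ds$ reaches
$\eta$. On compact subintervals the forcing obeys bounds of the same kind as $\alpha$, so
$\hat v$ exists. While the forcing is on, the proof of \eqref{e:diff} gives
\[
  \|v_t-\hat v_t\|^2\le(1-t/T)^2\|x_0-y_0\|^2e^{\int_0^T\kappa_s\,ds}.
\]
Outside the event in the statement we thus have $\int_0^T\|h_t\|^2dt<\eta$, and
$v_t-\hat v_t\to0$ as $t\to T$.

By Girsanov's theorem, $\tilde w=w+2^{-1/2}\int_0^\cdot h_s\,ds$ is a cylindrical Wiener
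process under a measure $\tilde\P$ with $\tilde\E(d\P/d\tilde\P)^2\le e^{\eta/2}$. The process
$\hat x=\psi+\hat v$ is a solution driven by $\tilde w$. It therefore extends continuously to
time $T$, and $\hat x_T$ has law $P_T(y_0,\cdot)$ under $\tilde\P$. Outside the exceptional
event $\hat x_T=x_T$. It remains to bound $\P(\hat x_T\in A)-\tilde\P(\hat x_T\in A)$ by the
Cauchy-Schwarz inequality.
\end{proof}

To prove reversibility we identify the solution with a Dirichlet form diffusion, as was done
for the $P(\Phi)_2$ model in \cite{RZZ17}. Let $(e_k)$ be an orthonormal eigenbasis of $\CL$. A
\emph{cylinder function} is a $C_b^\infty$ function of finitely many coordinates
$\scal{x,e_k}$. We use the following result \cite{AR91}, \cite[chapters II and~IV]{MR92}.

\begin{quote}
Let $\pi$ be a probability measure with full support on $\CH$. Suppose that there are
$b_k\in L^2(\pi)$ with $\int\partial_{e_k}F\,d\pi=-\int Fb_k\,d\pi$ for all cylinder functions
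$F$. Then the form $\int\|DF\|^2d\pi$ is closable. Its closure is associated with a
stationary reversible Markov process $x$ which has continuous paths in $\CH$ and marginal
$\pi$. The processes $2^{-1/2}\bigl(\scal{x_t-x_0,e_k}-\int_0^tb_k(x_s)\,ds\bigr)$ are
independent standard Brownian motions in the filtration of $x$.
\end{quote}

\begin{lemma}\label{L:rev}
For a truncation, $\bar P_t$ is the symmetric semigroup on $L^2(\bar\nu)$ associated with the
closure $\bar\CE$ of $\int\|DF\|^2d\bar\nu$. In particular, the solution with initial measure
$\bar\nu$ is stationary and reversible.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:field}, $\bar\nu$ is finite and $\|\bar N(x)\|_{-1}$ has all moments under
$\bar\nu$. By Lemma~\ref{L:shift}, almost every line in direction $e_k$ consists of good
paths. On such a line $\bar\nu$ has a $C^1$ density, with logarithmic derivative
\[
  b_k(x)=\scal{x-m,\CL e_k}+\scal{\bar N(x),e_k}.
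\]
Integrating by parts on lines, we see that the quoted result applies to
$\pi=\bar\nu/\bar\nu(E)$. Let $x$ be the resulting process, and let $w$ be the cylindrical
Wiener process formed from the Brownian motions. Solving for each coordinate gives
$x_t=x^\lin_t+\int_0^tS_{t-s}\bar N(x_s)\,ds$. By stationarity
$\bar N(x)\in L^6([0,T],\CH^{-1})$ almost surely, so $x-x^\lin\in\CV_T$ by
Lemma~\ref{L:Duhamel}. Thus $x$ is a solution, and uniqueness completes the proof.
\end{proof}

\begin{lemma}\label{L:local}
For arbitrary smooth data and $x_0\in E$ there is a unique maximal solution. Its lifetime is
$\tau=\lim_{R\to\infty}\tau_R$, where $\tau_R=\inf\{t:\|x_t\|_\infty\ge R\}$. The kernels
$P_t(x_0,A)=\P_{x_0}(x_t\in A,\,t<\tau)$ form a semigroup which is symmetric with respect to
$\nu$. For $t>0$ the map $x_0\mapsto P_t(x_0,\cdot)$ is continuous in total variation.
\end{lemma}

\begin{proof}
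Take a truncation with $\chi=1$ on the ball of radius $R$. Up to time $\tau_R$ the original
and truncated equations coincide, which gives existence, uniqueness and the Markov property.
On $\{\|x\|_\infty<R\}$ we have $\nu=\bar\nu$, and the event
$\{\sup_{s\le t}\|x_s\|_\infty<R\}$ is invariant under time reversal. By Lemma~\ref{L:rev}, the
process killed at $\tau_R$ is symmetric with respect to $\nu$. Now let $R\to\infty$.

Fix $x_0$. Since $x=x^\lin+(v-S_\cdot v_0)$, the estimate \eqref{e:short} shows that, for $R$
large enough,
\[
  \eps(T)=\sup_{\|y_0-x_0\|_\infty\le1}\P_{y_0}(\tau_R\le T)\to0\qquad\text{as }T\to0 .
\]
For $T\le t$ and $\|y_0-x_0\|_\infty\le1$, the Markov property gives
\[
  \|P_t(x_0,\cdot)-P_t(y_0,\cdot)\|_\TV\le2\eps(T)+\|\bar P_T(x_0,\cdot)-\bar P_T(y_0,\cdot)\|_\TV .
\]
By Lemma~\ref{L:coupling} the last term tends to $0$ as $y_0\to x_0$. Now let $T\to0$.
\end{proof}

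\section{Convergence to Equilibrium}\label{S:conv}

We first show that explosion is the only way in which the sampler can fail. The use of the
strong Feller property to pass from almost every initial condition to every initial condition
follows \cite{HM18}.

\begin{theorem}\label{T:dichotomy}
Let the data be smooth and let $\nu$ be finite, as it is for almost every $Y$. Then exactly one
of the following holds.
\begin{itemize}
\item[a.] The SPDE is \emph{ergodic}: for every $x_0\in E$ the solution is global and
\[
  \lim_{t\to\infty}\|\Law(x_t)-\mu\|_\TV=0,\qquad
  \lim_{T\to\infty}\frac1T\int_0^TF(x_t)\,dt=\int F\,d\mu\quad\text{almost surely},
\]
for every bounded measurable $F$. The measure $\mu$ is reversible and is the only invariant
probability measure.
\item[b.] The SPDE is \emph{explosive}: for every $x_0\in E$ we have $\tau<\infty$ almost
surely.
\end{itemize}
\end{theorem}

\begin{proof}
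Let $F\in L^2(\nu)$ satisfy $P_tF=F$ for all $t$. By symmetry,
\[
  0=\frac12\iint\bigl(F(x)-F(y)\bigr)^2P_t(x,dy)\,\nu(dx)+\int F^2(1-P_t1)\,d\nu .
\]
Hence $P_t\one_A=\one_A$ almost everywhere, for each of the sets $A=\{\pm F>r\}$ with $r\ge0$.
The function $P_t\one_A$ is continuous, $\nu$ has full support and $E$ is connected. So
$P_t\one_A$ is identically $0$ or identically $1$. It follows that $F$ is constant almost
everywhere, and that if $F\ne0$ then $P_t1=1$ everywhere.

By the spectral theorem, $P_t$ converges strongly in $L^2(\nu)$ to the projection $\Pi$ onto the
invariant functions. We have shown that either $\Pi=0$, or $\Pi F=\int F\,d\mu$ and all
solutions are global. Since $P_t$ is a contraction on $L^1(\nu)$, the convergence also holds
there.

If $\nu(A)=0$ then $\int P_1\one_A\,d\nu=0$, so $P_1\one_A$ vanishes everywhere by continuity.
Thus $P_1(x_0,\cdot)=\rho\,\nu$ for some $\rho\in L^1(\nu)$, and
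\[
  P_{1+t}(x_0,\cdot)=(P_t\rho)\,\nu\to(\Pi\rho)\,\nu
\]
in total variation. If $\Pi=0$ this is alternative~b. Otherwise the limit is $\mu$. The time
averages then converge by Birkhoff's theorem, because $P_1(x_0,\cdot)\ll\mu$.
\end{proof}

For tame data we recover the conclusions of the Gaussian theory \cite[Lemma~2.2 and
Theorem~4.1]{HSVW05}, although our rate is not explicit.

\begin{theorem}\label{T:exp}
Let the data be tame and let $Y$ be any H\"older continuous path. Then $\nu$ is finite and
there are $C,\gamma>0$ such that, for every $x_0\in L^2([0,1],\R^d)$,
\[
  \|\Law(x_t)-\mu\|_\TV\le C(1+\|x_0\|)e^{-\gamma t}\qquad\forall t\ge0 .
\]
\end{theorem}

\begin{proof}
We use Harris' theorem in the form given in \cite[section~1]{HMS11}. Suppose that $G\ge0$
satisfies $P_tG\le e^{-ct}G+C$, and that $\|P_1(x_0,\cdot)-P_1(y_0,\cdot)\|_\TV$ is bounded
away from $1$ on each sublevel set of $G$. Then there is a unique invariant probability
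measure $\pi$, and $\|P_t(x_0,\cdot)-\pi\|_\TV\le C(1+G(x_0))e^{-\gamma t}$.

By \eqref{e:energy}, the function $G(x)=\|x\|$ on $E$ satisfies the first condition. Also,
$\E\int_0^1\kappa_t\,dt$ is bounded uniformly over $\|x_0\|\le R$. For $\|x_0\|,\|y_0\|\le R$
we can therefore fix $\eta=\eta(R)$ such that the first term in Lemma~\ref{L:coupling} is at
most $1/2$. Writing $q=P_1(y_0,A)$, we get
\[
  P_1(x_0,A)-q\le\min\Bigl\{1-q,\ \tfrac12+\sqrt{(e^{\eta/2}-1)q}\Bigr\},
\]
which is bounded away from $1$. So Harris' theorem applies.

By Lemma~\ref{L:local} the measure $\nu$ is invariant, and it is finite on balls of $E$. For a
ball $A$ with $\pi(A)>0$, Fatou's lemma gives $\nu(A)\ge\pi(A)\nu(E)$. Hence $\nu$ is finite and
$\pi=\mu$. The bound extends to $x_0\in\CH$ by \eqref{e:diff}, since the total variation
distance is lower semicontinuous under weak convergence.
\end{proof}

\section{The Nonlinear Filter/Smoother}\label{S:main}

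We now give conditions which rule out explosion. The second is needed only if the left end is
random.
\begin{itemize}
\item[(H1)] There is $V\in C^2(\R^d)$ such that $V(x)\to\infty$ as $|x|\to\infty$, the
derivatives $\nabla V$ and $D^2V$ are bounded, and $f\cdot\nabla V\le K_0$ for some $K_0\ge0$.
\item[(H2)] With $M(\ell)=2+\sup\{|f(y)|:V(y)\le\ell\}$, there is $p>1$ such that
\[
  \int_{\R^d}M\bigl(V(x)+\lambda\bigr)^p\,\zeta(x)\,dx<\infty\qquad\forall\lambda>0 .
\]
\end{itemize}
If $x\cdot f(x)\le K_0(1+|x|^2)$, then (H1) holds with $V=\frac12\log(1+|x|^2)$. In that case
(H2) holds if $f$ grows polynomially and $\zeta$ has all moments, or if $\zeta$ is Gaussian and
$\log(1+|f(x)|)=o(|x|^2)$.

\begin{theorem}\label{T:main}
Let $f$ and $g$ be smooth. Assume (H1), and also (H2) if the left end is random. Then, for
every choice of end-point conditions and almost every observation $Y$, the SPDE \eqref{e:SPDE}
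has a unique global solution for every $x_0\in E$. It is ergodic in the sense of
Theorem~\ref{T:dichotomy}. In particular $\Law(x_t)$ converges in total variation to the
conditional distribution of $X$ given $Y$, and given $X(1)=x^+$ if the right end is fixed.
\end{theorem}

The difficulty is that the supremum norm is not continuous on $\CH$, so a thin spike can grow
at little cost. The proof uses two lemmas. The first controls Lipschitz functions of the
sampler. The second, combined with (H1), shows that a path of the signal cannot rise quickly.
For a truncation, let $\bar{\mathbf P}$ be the law of the solution with initial measure
$\bar\nu$.

\begin{lemma}\label{L:cap}
There is a universal constant $C$ such that, for every $L$-Lipschitz function
$\phi\colon\CH\to\R$, every $a\in\R$ and every $b>0$,
\[
  \bar{\mathbf P}\Bigl(\sup_{t\le1}\phi(x_t)\ge a+b\Bigr)\le C\Bigl(1+\frac{L^2}{b^2}\Bigr)\,\bar\nu(\phi>a).
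\]
\end{lemma}

\begin{proof}
Let $F$ be a cylinder function and let $\CM$ be the martingale in It\^o's formula for
$F(x_t)$. Let $\hat\CM$ be the corresponding martingale for the reversed process $x_{1-t}$,
which has the same law. The drift terms cancel in the decomposition of \cite{LZ88},
\[
  2\bigl(F(x_t)-F(x_0)\bigr)=\CM_t+\hat\CM_{1-t}-\hat\CM_1 .
\]
Both martingales have second moment $2\int\|DF\|^2d\bar\nu$ at time $1$. By Doob's inequality,
\begin{equation}\label{e:LZ}
  \int\sup_{t\le1}F(x_t)^2\,d\bar{\mathbf P}\le C\int\bigl(F^2+\|DF\|^2\bigr)\,d\bar\nu .
\end{equation}
By projecting and mollifying we find smooth $L$-Lipschitz functions $\phi_j$ of finitely many
coordinates which converge pointwise to $\phi$. Let $\vartheta$ be a smooth function which
increases from $0$ to $1$ on $[a+b/3,a+2b/3]$, is constant elsewhere, and has
$\vartheta'\le4/b$. Apply \eqref{e:LZ} to $\vartheta(\phi_j)$, and use Fatou's lemma on both
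sides.
\end{proof}

\begin{lemma}\label{L:Holder}
Assume (H1). For a truncation, let $Z(x)$ be the $\frac14$-H\"older seminorm of
\[
  I(u)=V(x(u))-\int_0^u\bar f\cdot\nabla V(x(r))\,dr .
\]
Then $\int(1+Z)^{16}\,d\bar Q\le C$, uniformly over truncations. If the right end is fixed, we
require here that $\chi=1$ on the unit ball around $x^+$.
\end{lemma}

\begin{proof}
By It\^o's formula and the bounds on $\nabla V$ and $D^2V$, we have
$\|I(s)-I(r)\|_{L^q(\bar Q^{\rm free})}\le C_q(s-r)^{1/2}$ for $r<s$. If the right end is
fixed, Lemma~\ref{L:target}a gives
\[
  \|I(s)-I(r)\|_{L^q(\bar Q)}\le C_q(1-s)^{-d/2q}(s-r)^{1/2}.
\]
If $1-s\ge s-r$, this is at most $C_q(s-r)^{1/2-d/2q}$. Otherwise, split $[r,s]$ at the points
$1-2^{-j}(1-r)$ and sum the resulting geometric series. Since $1-r\le2(s-r)$, this gives the
same bound. Kolmogorov's criterion with large $q$ completes the proof.
\end{proof}

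\begin{proof}[Proof of Theorem~\ref{T:main}]
If the left end is fixed, put $p=2$. Set
\[
  \gamma=\min\Bigl\{\frac18,\frac{p-1}2\Bigr\},\qquad L_0=\sup|\nabla V|,\qquad
  c_0=2L_0+\frac2{1-2^{-\gamma}} .
\]
Let $\lambda\ge1$ and let $\ell$ be large. Put $\ell'=\ell+c_0\lambda$ and $M=M(\ell'+1)$, and
choose $n_0$ with $M\le2^{n_0}<2M$. Take a truncation with $\chi=1$ on $\{V\le\ell'\}$, with
$\chi=0$ on $\{V\ge\ell'+1\}$, and with $\eps=M^{-p}\lambda^{-16}$. Then $|\bar f|\le M$ and
$\bar f\cdot\nabla V\le K_0$. Constants below do not depend on $\ell$, $\lambda$ or $Y$.

For a path $x$, put $y(u)=\max\{V(x(u)),\ell\}$ on $[0,1]$ and $y(u)=\ell$ for $u<0$. By the
definition of $Z$,
\begin{align}
  |y(s)-y(r)|&\le Z(s-r)^{1/4}+L_0M(s-r)&&\text{for }0\le r<s\le1,\label{e:two}\\
  y(s)-y(r)&\le(Z+K_0)(s-r)^{1/4}&&\text{for }r<s\le1,\text{ if }V(x(0))\le\ell.\label{e:one}
\end{align}
We use the one-sided bound \eqref{e:one} on scales above $2^{-n_0}$ and the two-sided bound
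\eqref{e:two} on smaller scales.

Let $y^-_n(u)$ be the average of $y$ over $[u-2^{-n},u]$, and set $y^-_{-1}=\ell$. Let
$y^\circ_n(u)$ be the average of $y$ over the dyadic subinterval of $[0,1]$ of length $2^{-n}$
which contains $u$. Define
\[
  \phi_n(x)=\sup_{u\in[0,1]}\bigl(y^-_n-y^-_{n-1}\bigr)(u)\quad(0\le n\le n_0),\qquad
  \phi_n(x)=\sup_{u\in[0,1]}\bigl(y^\circ_n-y^\circ_{n-1}\bigr)(u)\quad(n>n_0).
\]
Each $\phi_n$ is Lipschitz on $\CH$ with constant $2L_02^{n/2}$. Every value of $y^\circ_{n_0}$
is also a value of $y^-_{n_0}$, so for continuous $x$
\begin{equation}\label{e:chain}
  \max_uV(x(u))\le\ell+\sum_{n\ge0}\phi_n(x).
\end{equation}
For $n\ge1$ we have $y^-_n(u)-y^-_{n-1}(u)=\frac12\bigl(y^-_n(u)-y^-_n(u-2^{-n})\bigr)$. Thus
\eqref{e:one} gives $\phi_n\le(Z+K_0)2^{-n/4}$ for $0\le n\le n_0$, provided that
$V(x(0))\le\ell$. For $n>n_0$, \eqref{e:two} gives $\phi_n\le2Z2^{-n/4}+2L_02^{n_0-n}$.

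Put $r_n=2L_02^{n_0-n}\one_{n>n_0}$ and $s_n=\lambda2^{-\gamma n}$. The event
$\{\phi_n>r_n+s_n\}$ can occur only if $2(Z+K_0)>\lambda2^{n/8}$, or if $n\le n_0$ and
$V(x(0))>\ell$. By Lemma~\ref{L:Holder},
\begin{equation}\label{e:tail}
  \bar Q(\phi_n>r_n+s_n)\le C\lambda^{-16}2^{-2n}+\one_{n\le n_0}\,\bar Q\bigl(V(x(0))>\ell\bigr).
\end{equation}
Since $\sum_n(r_n+2s_n)\le c_0\lambda$, it follows from \eqref{e:chain} and Lemma~\ref{L:cap}
that
\[
  \bar{\mathbf P}\Bigl(\sup_{t\le1}\max_uV(x_t(u))\ge\ell'\Bigr)\le
  \Sigma:=C\sum_{n\ge0}2^{(1+2\gamma)n}\,\bar\nu(\phi_n>r_n+s_n).
\]
The original and truncated solutions agree until $V$ reaches $\ell'$. Hence
\begin{equation}\label{e:exit}
  \int_{\{\max_uV(x(u))<\ell'\}}\P_x(\tau\le1)\,\nu(dx)\le\Sigma .
\end{equation}

We now average over the observation. Since $\E_Y\bar\nu=\bar Q$, the estimate \eqref{e:tail}
gives
\[
  \E_Y\Sigma\le C\lambda^{-16}+CM^p\,\bar Q\bigl(V(x(0))>\ell\bigr).
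\]
If the left end is fixed, the last term vanishes for large $\ell$. Otherwise, by \eqref{e:trunc}
and Lemma~\ref{L:target}a with $s=0$, it is at most
\[
  CM^p\eps+C\int_{\{V>\ell\}}M\bigl(V(x)+c_0\lambda+1\bigr)^p\zeta(x)\,dx .
\]
By (H2) the integral tends to $0$ as $\ell\to\infty$. For each $\lambda=j\in\mathbb N$ we can
therefore choose $\ell\ge j$ such that the corresponding quantity $\Sigma_j$ satisfies
$\E_Y\Sigma_j\le Cj^{-16}$.

It follows that $\Sigma_j\to0$ for almost every $Y$. For such $Y$, \eqref{e:exit} shows that
$P_11=1$ almost everywhere, and hence everywhere by continuity. The explosive alternative of
Theorem~\ref{T:dichotomy} is therefore excluded, and Lemma~\ref{L:target}b identifies $\mu$.
\end{proof}

\section{Explosive Samplers}\label{S:explosion}

In this section we show that neither (H1) nor (H2) can be dropped, even if the signal does not
explode. Throughout we take $g=0$, so that $\nu=Q$ is finite. The tool is a criterion in the
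style of Fuglede's modulus of a family of curves \cite{Fug57}: the sampler explodes if
sufficiently many paths can be moved to infinity cheaply in $\CH$.

\begin{lemma}\label{L:crit}
Let $(\Omega',\P')$ be a non-zero finite measure space. Suppose that we are given, measurably
in $\omega\in\Omega'$, an unbounded $C^1$ curve $[0,\theta^*)\ni\theta\mapsto\xi_\theta\in E$,
with $0<\theta^*\le\infty$, and weights $\rho_\theta>0$ such that
\begin{gather}
  \int_{\Omega'}\int_0^{\theta^*}F(\xi_\theta)\rho_\theta\,d\theta\,d\P'\le\int F\,d\nu
  \qquad\text{for all measurable }F\ge0,\label{e:dom}\\
  J:=\int_0^{\theta^*}\|\partial_\theta\xi_\theta\|^2\rho_\theta^{-1}\,d\theta<\infty
  \qquad\P'\text{-almost everywhere}.\label{e:res}
\end{gather}
Then the SPDE is explosive.
\end{lemma}

\begin{proof}
Suppose that it is ergodic. Let $O_R=\{\|x\|_\infty<R\}$, and take a truncation with $\chi=1$ on
the ball of radius $2R$. Using the truncated process, define
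\[
  \phi^\lambda(x)=\bar\E_x\int_0^\infty\exp\Bigl(-t-\lambda\int_0^t\one_{O_R^c}(x_s)\,ds\Bigr)dt .
\]
By Lemma~\ref{L:rev} and the Feynman-Kac formula, $\phi^\lambda$ lies in the domain of $\bar\CE$
and
\[
  \bar\CE(\phi^\lambda)+\lambda\int_{O_R^c}(\phi^\lambda)^2\,d\bar\nu=\int\phi^\lambda(1-\phi^\lambda)\,d\bar\nu .
\]
As $\lambda\to\infty$, these functions decrease to a limit $\phi_R$ which vanishes
$\bar\nu$-almost everywhere outside $O_R$ and satisfies $1-\E_xe^{-\tau_R}\le\phi_R(x)\le1$.
There is no explosion, so $\phi_R\to1$ pointwise as $R\to\infty$. By lower semicontinuity
$\phi_R$ lies in the domain of $\bar\CE$, and
\[
  \bar\CE(\phi_R)\le\int\E_xe^{-\tau_R}\,\nu(dx)\to0\qquad\text{as }R\to\infty .
\]

Let $\theta_R$ be the first $\theta$ with $\xi_\theta\notin O_{2R}$. For cylinder functions $F$
and $\theta,\theta'<\theta_R$, the Cauchy-Schwarz inequality gives
\[
  |F(\xi_\theta)-F(\xi_{\theta'})|^2\le J\,G_R(F),\qquad
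  G_R(F)=\int_0^{\theta_R}\|DF(\xi_\sigma)\|^2\rho_\sigma\,d\sigma .
\]
Approximate $\phi_R$ by cylinder functions in the form norm. By \eqref{e:dom}, and since
$\nu=\bar\nu$ on $O_{2R}$, the inequality holds for $F=\phi_R$ and almost all
$\omega,\theta,\theta'$. For almost every $\theta'$ just below $\theta_R$ we have
$\phi_R(\xi_{\theta'})=0$. Hence $\phi_R(\xi_\theta)^2\le J\,G_R(\phi_R)$ for almost every
$\theta<\theta_R$.

By \eqref{e:dom} we have $\int G_R(\phi_R)\,d\P'\le\bar\CE(\phi_R)\to0$. Since
$\theta_R\uparrow\theta^*$, it follows that $\phi_R(\xi_\theta)\to0$ almost everywhere along a
subsequence. This contradicts $\phi_R\to1$.
\end{proof}

\subsection{Gaussian Left End-Point}

\begin{theorem}\label{T:ex1}
Let $d=1$, $B=1$, $X(0)\sim\CN(0,1)$ and $f(x)=-xe^{cx^2}$ with $c>0$, and let the right end be
free. The SPDE is ergodic if $c<1/2$ and explosive if $c>1/2$. Consequently,
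Theorem~\ref{T:main} becomes false if the exponent in (H2) is replaced by any $p<1$.
\end{theorem}

\begin{proof}
Condition (H1) holds with $V=\sqrt{1+x^2}$, and the integrals in (H2) are finite whenever
$pc<1/2$. Theorem~\ref{T:main} thus gives ergodicity for $c<1/2$, and the last statement will
follow from explosion for $c>1/2$.

Let $c>1/2$. Let $\xi_\theta$ be the solution of the SDE started at $\theta\ge0$ and driven by a
Brownian motion $W$, and put $\rho_\theta=\zeta(\theta)$. Then \eqref{e:dom} holds, and
\[
  \eta(u):=\partial_\theta\xi_\theta(u)=\exp\int_0^uDf(\xi_\theta)\,dr
\]
is decreasing in $u$. Put $b=\|W\|_\infty$ and $y=\xi_\theta-W-b$, and let $\theta>b+1$. Until
the time $\sigma\le1$ at which $y$ falls to $1$ or the interval ends, we have
$\xi_\theta\ge y\ge1$. Therefore
\[
  y'=f(\xi_\theta)\le-e^{cy^2},\qquad Df(\xi_\theta)\le2c\,\xi_\theta f(\xi_\theta)\le2c\,yy' .
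\]
The second inequality gives $\eta\le e^{cy^2-c(\theta-b)^2}$ on $[0,\sigma]$. Using the first to
change variables, we obtain
\[
  \int_0^\sigma\eta^2\,du\le e^{-2c(\theta-b)^2}\int_1^{\theta-b}e^{cy^2}dy\le\theta e^{-c(\theta-b)^2}.
\]
If $\sigma<1$, then $\eta^2\le e^{2c-2c(\theta-b)^2}$ on $[\sigma,1]$. Hence
$\|\eta\|^2\le C\theta e^{-c(\theta-b)^2}$, which is integrable against
$e^{\theta^2/2}d\theta$. So \eqref{e:res} holds and Lemma~\ref{L:crit} applies.
\end{proof}

\subsection{Fixed Left End-Point}

The next example is suggested by the fact that a random string can hit points which Brownian
motion avoids \cite{MT02}. We make one coordinate of the signal follow a singular function of
the other two.

\begin{theorem}\label{T:ex2}
There are a smooth $f\colon\R^3\to\R^3$ and a point $x^-$ with the following properties. The
signal with $B=I$ and $X(0)=x^-$ does not explode. The SPDE is explosive, both for the free right
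end and for every fixed right end $x^+$.
\end{theorem}

\begin{proof}
Write $x=(y,z)\in\R^2\times\R$ and $r=|y|$. Put
\[
  \phi(y)=\log\log(3+r^{-2}),\qquad k(y)=k_0(1+r^{-8}),\qquad G(r)=\frac1{r\log(3+r^{-2})},
\]
where $k_0$ is a large constant. Then $|\nabla\phi|\le2G(r)\le2/r$ and $\int_0^1G^2r\,dr<\infty$.
Also, $G$ is bounded below on $(0,5]$ and changes by a bounded factor when $r$ does. Choose
$\vartheta\in C_c^\infty(\R)$ with $\vartheta(s)=s$ on $[-1,1]$, and set
\[
  f(y,z)=\bigl(0,\,-k(y)\,\vartheta(z-\phi(y))\bigr),\qquad f(0,z)=0,\qquad
  x^-=\bigl(-1,0,\phi(-1,0)\bigr).
\]
The field $f$ vanishes in a neighbourhood of the axis $y=0$, so it is smooth. It is bounded on
each set $\{r\ge\eps\}$. The first two coordinates of the signal form a planar Brownian motion,
which avoids the origin. Hence the signal does not explode.

We first construct the curves on $[0,\frac12]$. Let $W=(W^1,W^2,W^3)$ be a Brownian motion on
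this interval. We restrict to the event that $|W|\le\frac12$, that the $\frac13$-H\"older
seminorm of $W$ is at most $L$, that $W^2$ has a zero in $[\frac14,\frac12]$, and that
$W^2(\frac12)\ne0$. For large $L$ this event has positive probability. Put
\[
  y_\theta(u)=\bigl(-1+W^1(u)+\theta u,\ W^2(u)\bigr),
\]
and let $\theta^*$ be the first $\theta\ge0$ for which $y_\theta$ passes through the origin. Then
$0<\theta^*\le6$. For $\theta<\theta^*$ we have $0<r(u):=|y_\theta(u)|\le5$. Let $z_\theta$ solve
the linear equation
\[
  dz=-k(y_\theta)\bigl(z-\phi(y_\theta)\bigr)\,du+dW^3,\qquad z(0)=\phi(-1,0).
\]
The difference $\Delta=z_\theta-\phi(y_\theta)$ then satisfies $d\Delta=-k\Delta\,du+dn$ and
$\Delta(0)=0$, where $n=W^3-\phi(y_\theta)$. The constants below depend on $L$ but not on $k_0$.

Given $u$, put $u_0=\max\{0,u-(r(u)/(2L+12))^3\}$. For $s\in[u_0,u]$ we have
$|y_\theta(s)-y_\theta(u)|\le r(u)/2$, and therefore
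\[
  k(y_\theta(s))\ge ck_0r(u)^{-8},\qquad|n(u)-n(s)|\le Cr(u)^{-1}(u-s)^{1/3}.
\]
In particular $\int_{u_0}^uk\,ds\ge ck_0$ if $u_0>0$. Variation of constants gives
\[
  \Delta(u)=e^{-\int_{u_0}^uk}\bigl(\Delta(u_0)+n(u)-n(u_0)\bigr)
  +\int_{u_0}^u\bigl(n(u)-n(s)\bigr)\,k\,e^{-\int_s^uk}\,ds .
\]
The terms involving $n$ form an average of $n(u)-n(s)$, in which $u-s$ is stochastically
dominated by an exponential variable of rate $ck_0r(u)^{-8}$. Thus
\[
  |\Delta(u)|\le e^{-ck_0}|\Delta(u_0)|+Ck_0^{-1/3}r(u)^{5/3}.
\]
Divide by $r(u)$ and take the supremum over $u$, which is finite. For large $k_0$ we obtain
$|\Delta|\le r/5\le1$. Hence $\xi_\theta=(y_\theta,z_\theta)$ solves the SDE with drift $f$,
driven by $W+(\theta u,0,0)$. Moreover $\max_uz_\theta\ge\max_u\phi(y_\theta)-1\to\infty$ as
$\theta\uparrow\theta^*$.

The derivative $\eta=\partial_\theta z_\theta$ satisfies $\eta(0)=0$ and
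\[
  \eta'=-k(\eta-q),\qquad q=u\,\bigl(\partial_1\phi-\Delta\,\partial_1\log k\bigr)(y_\theta).
\]
Since $|\nabla\log k|\le8/r$, we have $|q|\le CG(r)$. Therefore
$|\eta(u)|\le e^{-ck_0}|\eta(u_0)|+CG(r(u))$, and as before $|\eta|\le CG(r)$. Under Wiener
measure, the density of $y_\theta(u)$ on $\{r\le\frac14\}$ is bounded uniformly in $\theta\le6$
and $u\le\frac12$. So $\E\,G(|y_\theta(u)|)^2$ is uniformly bounded, and almost surely on our
event
\begin{equation}\label{e:half}
  \int_0^{\theta^*}\int_0^{1/2}|\partial_\theta\xi_\theta(u)|^2\,du\,d\theta<\infty .
\end{equation}

It remains to extend the curves to $[\frac12,1]$. Under $\mu_0$ the path on this interval is
$l(u)x(\frac12)+\chi_0(u)$, where $\chi_0$ is a Gaussian process independent of the first half.
Here $l=1$ if the right end is free and $l=2(1-u)$ if it is fixed. We extend $\xi_\theta$ by this
formula, and let $\P'$ be the law of $(W,\chi_0)$ restricted to our event. With respect to the
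product of the law of $X|_{[0,1/2]}$ and the law of $\chi_0$, the measure $\nu$ has a density
$\varrho(x(\frac12),\chi_0)$. It is the Girsanov weight of the second half, multiplied by a
Gaussian kernel in the bridge case. By Lemma~\ref{L:shift} it is positive and continuous in
$x(\frac12)$, for almost every $\chi_0$.

On our event, the Cameron-Martin densities of the shifts $(\theta u,0,0)$ with $\theta\le6$ are
bounded above and below. So \eqref{e:dom} holds with
$\rho_\theta=c\,\varrho(\xi_\theta(\frac12),\chi_0)$ for a small $c>0$. Since
$r(\frac12)\ge|W^2(\frac12)|>0$, both $\xi_\theta(\frac12)$ and its $\theta$-derivative stay
bounded for $\theta<\theta^*$. Hence $\rho_\theta$ is bounded below along each curve, and
\eqref{e:res} follows from \eqref{e:half}. Lemma~\ref{L:crit} completes the proof.
\end{proof}

\section{Conclusions}\label{S:conc}

We have shown that the Langevin SPDE samples conditioned diffusions with additive noise without
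any gradient structure in the drift or linearity in the observation. The observation function is
an arbitrary smooth map. If the starting point is fixed, a one-sided Lyapunov condition on the
drift is all that is needed, for free paths, bridges and the smoother alike. For arbitrary smooth
coefficients the only obstruction is explosion. This obstruction is real, and the threshold for
a Gaussian starting point is located in Theorem~\ref{T:ex1}.

Several questions remain. We do not have a condition on $f$ which is both necessary and
sufficient for ergodicity, and we do not decide the borderline case $p=1$ of (H2). Outside the
tame class we prove no rate of convergence, and we require continuous initial conditions. We have
not tried to minimise the smoothness of the coefficients. Finally, the noise matrix $B$ is
constant and invertible throughout. The hypoelliptic problem of \cite{HSV11} is therefore not
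covered. Nor is state-dependent noise, for which the target is in general singular with respect
to our Gaussian reference measure.

\begin{thebibliography}{HSVW05}

\bibitem[AR91]{AR91} S.~Albeverio and M.~R\"ockner. Stochastic differential equations in infinite
dimensions: solutions via Dirichlet forms. \emph{Probab. Theory Related Fields} 89 (1991),
347--386.

\bibitem[ATW06]{ATW06} M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang. Harnack inequality and heat
kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130
(2006), 223--233.

\bibitem[CG16]{CG16} R.~Catellier and M.~Gubinelli. Averaging along irregular curves and
regularisation of ODEs. \emph{Stochastic Process. Appl.} 126 (2016), 2323--2366.

\bibitem[Cla78]{Cla78} J.~M.~C.~Clark. The design of robust approximations to the stochastic
differential equations of nonlinear filtering. In \emph{Communication Systems and Random Process
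Theory}, Sijthoff \& Noordhoff, 1978.

\bibitem[Fug57]{Fug57} B.~Fuglede. Extremal length and functional completion. \emph{Acta Math.}
98 (1957), 171--219.

\bibitem[Hai11]{Hai11} M.~Hairer. Rough stochastic PDEs. \emph{Comm. Pure Appl. Math.} 64 (2011),
1547--1585.

\bibitem[HM18]{HM18} M.~Hairer and J.~C.~Mattingly. The strong Feller property for singular
stochastic PDEs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1314--1340.

\bibitem[HMS11]{HMS11} M.~Hairer, J.~C.~Mattingly and M.~Scheutzow. Asymptotic coupling and a
general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab.
Theory Related Fields} 149 (2011), 223--259.

\bibitem[HSV07]{HSV07} M.~Hairer, A.~M.~Stuart and J.~Voss. Analysis of SPDEs arising in path
sampling. Part II: The nonlinear case. \emph{Ann. Appl. Probab.} 17 (2007), 1657--1706.

\bibitem[HSV11]{HSV11} M.~Hairer, A.~M.~Stuart and J.~Voss. Sampling conditioned hypoelliptic
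diffusions. \emph{Ann. Appl. Probab.} 21 (2011), 669--698.

\bibitem[HSVW05]{HSVW05} M.~Hairer, A.~M.~Stuart, J.~Voss and P.~Wiberg. Analysis of SPDEs
arising in path sampling. Part I: The Gaussian case. \emph{Commun. Math. Sci.} 3 (2005),
587--603. arXiv:math/0601095.

\bibitem[HW13]{HW13} M.~Hairer and H.~Weber. Rough Burgers-like equations with multiplicative
noise. \emph{Probab. Theory Related Fields} 155 (2013), 71--126.

\bibitem[LG25]{LG25} N.~Li and X.~Gao. Rough Burger-like SPDEs. arXiv:2505.07342, 2025.

\bibitem[Lie96]{Lie96} G.~M.~Lieberman. \emph{Second Order Parabolic Differential Equations}.
World Scientific, 1996.

\bibitem[LZ88]{LZ88} T.~J.~Lyons and W.~A.~Zheng. A crossing estimate for the canonical process on
a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem[MR92]{MR92} Z.-M.~Ma and M.~R\"ockner. \emph{Introduction to the Theory of
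(Non-Symmetric) Dirichlet Forms}. Springer, 1992.

\bibitem[MT02]{MT02} C.~Mueller and R.~Tribe. Hitting properties of a random string.
\emph{Electron. J. Probab.} 7 (2002), no.~10.

\bibitem[RV05]{RV05} M.~G.~Reznikoff and E.~Vanden-Eijnden. Invariant measures of stochastic
partial differential equations and conditioned diffusions. \emph{C. R. Math. Acad. Sci. Paris}
340 (2005), 305--308.

\bibitem[RZZ17]{RZZ17} M.~R\"ockner, R.~Zhu and X.~Zhu. Restricted Markov uniqueness for the
stochastic quantization of $P(\Phi)_2$ and its applications. \emph{J. Funct. Anal.} 272 (2017),
4263--4303.

\bibitem[Tak89]{Tak89} M.~Takeda. On a martingale method for symmetric diffusion processes and
its applications. \emph{Osaka J. Math.} 26 (1989), 605--623.

\end{thebibliography}

\end{document}
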